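\documentclass[reqno,oneside,12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{{\sf Hom}}
\newcommand{\End}{{\sf End}}
\newcommand{\HPMod}{{{_H}\sf PMod}}
\newcommand{\HMod}{{{_H}\sf Mod}}
\newcommand{\act}{\mathbin{\blacktriangleright}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ee}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Unital globalizations and dilations]{Unital globalizations and the dilation of partial modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every finite-dimensional Hopf algebra $H$ over an arbitrary field, the standard dilation of a partial module $M$ is isomorphic to the Hom-object $\{A_{par},M\}$, and $H_{par}$ is Morita equivalent to $H_{glob}$. It is enough that the coradical of $H$ generates a finite-dimensional subalgebra. These results were known for pointed Hopf algebras in characteristic zero. As an application, the conjecture of Alves, Batista and Vercruysse that $H_{par}$ is finite-dimensional and semisimple whenever $H$ is semisimple is proved in characteristic zero. We also show that it fails in every positive characteristic.
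\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A partial action of a group on a unital algebra, whose domains are generated by central idempotents, is the restriction of a global action \cite{DE}. The algebra that carries this global action is a sum of unital ideals indexed by the group. For a finite group it therefore has a unit, which is given by inclusion and exclusion. Partial actions of Hopf algebras were defined in \cite{CJ}, and they can be globalized as well \cite{AB}, even in suitable braided monoidal categories \cite{CP}. In this setting, however, the translates of an idempotent need neither be idempotent nor commute, and no such formula for a unit is available.

The linear counterpart of partial actions is the theory of partial modules over a Hopf algebra $H$. Extending the group case \cite{DEP}, Alves, Batista and Vercruysse \cite{ABVparreps} identified these with the modules over a Hopf algebroid $H_{par}$ with base algebra $A_{par}$. In \cite{ABVdilations} they attached to every partial module $M$ a global module $\overline M$, its standard dilation. They also conjectured that $H_{par}$ is finite-dimensional and semisimple if $H$ is \cite[Conjecture 2.8]{ABVdilations}.

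More recently, Batista, Hautekiet and Vercruysse \cite{BHV} enriched partial modules over global ones and constructed a natural injection
\[
\Xi_M:\overline M\longrightarrow\{A_{par},M\}
\]
into a Hom-object of this enrichment. They proved that $\Xi$ is an isomorphism if $H$ is pointed, has finitely many grouplikes, and is defined over a field of characteristic zero \cite[Theorem 4.11]{BHV}. For such $H$ it follows that dilation is exact and that $H_{par}$ is Morita equivalent to $H_{glob}=\{A_{par},A_{par}\}\#H$. Their argument rests on an explicit inverse of the element of $A_{par}$ attached to the normalized integral of a finite group algebra.

The aim of this article is to remove both the pointedness and the restriction on the field. We prove that $\Xi$ is an isomorphism for \emph{every} finite-dimensional Hopf algebra over \emph{any} field, and more generally whenever the coradical generates a finite-dimensional subalgebra (Theorem~\ref{th:main}). In Section 2 we show that, for arbitrary $H$, the invertibility of $\Xi$ is equivalent to the existence of units in all standard globalizations (Theorem~\ref{th:criterion}). These units are obtained in Section 3. The key point is that the translates of a central idempotent under a finite-dimensional Hopf algebra generate an algebra with a polynomial identity. This comes from the braided commutativity observed in \cite[Theorem 5.6]{BHV}, combined with a dimension count in the style of Regev \cite{Regev}. It gives access to the theory of $H$-prime algebras developed by Skryabin, Van Oystaeyen and Eryashkin (see \cite{SVO,Skryabin}).

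Section 4 contains the consequences for $H_{par}$. The Morita equivalence with $H_{glob}$ holds for all finite-dimensional $H$ (Corollary~\ref{cor:Morita}). The conjecture mentioned above is true in characteristic zero (Theorem~\ref{th:semisimple}) and false over every field of positive characteristic (Proposition~\ref{prop:charp}).

Finally, Section 5 deals with infinite-dimensional coradicals. If $H$ admits a Hopf projection onto its coradical, then $\Xi$ is invertible exactly when the coradical is finite-dimensional (Corollary~\ref{cor:retract}). In general the coradical does not decide the matter: $\Xi$ is not invertible for $k\mathbb Z$, but it is for a certain pointed Hopf algebra with coradical $k\mathbb Z$ (Theorem~\ref{th:pointed}). The same construction answers a question of Ferrazza, Hautekiet and Alves Neto \cite{FHN} in the negative (Corollary~\ref{cor:nopartial}). One case is not completely settled here. If the coradical is finite-dimensional but generates an infinite-dimensional subalgebra, we prove in general only that $\Xi_M$ is bijective for finite-dimensional $M$ (Theorem~\ref{th:fdmodules}).

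\section{Preliminaries}

We fix a field $k$ and a Hopf algebra $H$ over $k$ with bijective antipode $S$, counit $\epsilon$ and coradical $H_0$. Sweedler notation is used, and global actions are written $\act$. Algebras are unital unless stated otherwise, and ideals are two-sided.

\subsection{Partial modules and dilations}

We recall what is needed from \cite{ABVparreps,ABVdilations,BHV}. A partial $H$-module is a left module $M$ over the algebra $H_{par}$, which is generated by symbols $[h]$, linear in $h\in H$, subject to $[1]=1$ and
\[
[h][l_{(1)}][S(l_{(2)})]=[hl_{(1)}][S(l_{(2)})],\qquad
[h_{(1)}][S(h_{(2)})][l]=[h_{(1)}][S(h_{(2)})l].
\]
We write $h\bullet m=[h]\cdot m$, and $\HPMod$ for the category of partial modules. A \emph{partial module algebra} is an algebra $A$ with a linear map $\bullet:H\otimes A\to A$ such that $1\bullet a=a$, $h\bullet(ab)=(h_{(1)}\bullet a)(h_{(2)}\bullet b)$ and
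\begin{equation}\label{eq:PA}
h\bullet(l\bullet a)=(h_{(1)}\bullet 1)(h_{(2)}l\bullet a)=(h_{(1)}l\bullet a)(h_{(2)}\bullet 1).
\end{equation}
So our partial actions are always symmetric, and $A$ is a partial module. The elements $\varepsilon_h=[h_{(1)}][S(h_{(2)})]$ generate a subalgebra $A_{par}$ of $H_{par}$. It is a partial module algebra for $h\bullet a=[h_{(1)}]a[S(h_{(2)})]$, that is,
\begin{equation}\label{eq:Apar}
h\bullet(\varepsilon_{l^1}\cdots\varepsilon_{l^n})=\varepsilon_{h_{(1)}l^1}\cdots\varepsilon_{h_{(n)}l^n}\varepsilon_{h_{(n+1)}},
\end{equation}
and $H_{par}$ is isomorphic to the partial smash product $A_{par}\underline{\#}H$.

For a partial module $M$, let $H$ act on $\Hom_k(H,M)$ by $(h\rightharpoonup y)(l)=y(lh)$, and put $\varphi(m)(h)=h\bullet m$. The \emph{standard dilation} of $M$ is $D(M)=\overline M=H\rightharpoonup\varphi(M)$. On the other hand, $A_{par}\otimes H$ is a partial module for the diagonal action, and
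\[
\{A_{par},M\}=\Hom_{\HPMod}(A_{par}\otimes H,M).
\]
By \cite[Propositions 4.3 and 4.5]{BHV}, every $f\in\{A_{par},M\}$ satisfies
\begin{equation}\label{eq:Alinear}
f(a\otimes h)=a\cdot f(1\otimes h),
\end{equation}
and there is a natural injective $H$-linear map
\begin{equation}\label{eq:Xi}
\Xi_M:\overline M\to\{A_{par},M\},\qquad \Xi_M(y)(a\otimes h)=a\cdot y(h).
\end{equation}

\subsection{Central idempotents in module algebras}

In any $H$-module algebra $B$ we have
\begin{equation}\label{eq:shift}
(h\act a)b=h_{(1)}\act\big(a(S(h_{(2)})\act b)\big),\qquad
b(h\act a)=h_{(2)}\act\big((S^{-1}(h_{(1)})\act b)a\big).
\end{equation}
Let $e\in B$ be a central idempotent. We write $e_h=h\act e$ and $e_C=C\act e$ for $h\in H$ and $C\subseteq H$, and $I(e)$ for the smallest $H$-stable ideal containing $e$. Taking $a=e$ in \eqref{eq:shift} and using centrality gives
\begin{equation}\label{eq:commute}
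e_hb=(h_{(1)}S(h_{(3)})\act b)\,e_{h_{(2)}},\qquad
be_h=e_{h_{(2)}}\,(h_{(3)}S^{-1}(h_{(1)})\act b).
\end{equation}

\begin{lemma}\label{le:ideal}
Let $I=I(e)$.
\begin{enumerate}[(i)]
\item $I=e_{H_0}B=Be_{H_0}$ and $I^2=I$.
\item $IJ=JI$ for every $H$-stable ideal $J$.
\item The left annihilator $L$ of $I$ is an $H$-stable ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, $e_CB=Be_C$ is an ideal for every subcoalgebra $C$. It is $H$-stable for $C=H$, so $I=e_HB$. Since $e$ is idempotent, $e_h=e_{h_{(1)}}\cdots e_{h_{(n+1)}}$ for all $n$. The case $n=1$ shows that $I^2=I$. If $h$ lies in the $n$-th term of the coradical filtration, the iterated coproduct can be written so that each summand has a factor in $H_0$. Hence $e_h\in e_{H_0}B$, which proves (i). For (ii), \eqref{eq:commute} gives $IJ=e_HJ=Je_H=JI$. Part (iii) follows from the first identity in \eqref{eq:shift}.
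\end{proof}

\begin{definition}
A \emph{cover} of $e$ is a central idempotent $u\in B$ such that $I(e)=uB$ and $h\act u=\epsilon(h)u$ for all $h\in H$. We say that $H$ \emph{admits covers} if every central idempotent in every $H$-module algebra has a cover.
\end{definition}

\begin{lemma}\label{le:cover}
If $u\in I(e)$ satisfies $ue_h=e_h$ for all $h\in H_0$, then $u$ is a cover of $e$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{le:ideal} and its notation. By (i), $1-u\in L$. By (ii) and (iii), $IL=LI=0$. So $u$ is a two-sided unit of the ideal $I$. It is therefore a central idempotent, and $B=I\oplus L$. Both summands are $H$-stable, so the component $u$ of the invariant element $1$ is invariant.
\end{proof}

\section{Dilations and unital globalizations}

Let $A$ be a partial module algebra. The convolution algebra $\Hom_k(H,A)$ is an $H$-module algebra for $\rightharpoonup$, with unit $\one:h\mapsto\epsilon(h)1_A$. The map $\varphi$ is injective and multiplicative, and $\overline A$ is a possibly non-unital subalgebra, called the \emph{standard globalization} of $A$ \cite{AB}. Put
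\[
B_A=k\one+\overline A,\qquad e=\varphi(1_A).
\]
Then $B_A$ is an $H$-module algebra, and \eqref{eq:PA} says that
\begin{equation}\label{eq:eb}
eb=be=\varphi(b(1_H))\qquad\text{for all }b\in B_A.
\end{equation}
Thus $e$ is a central idempotent of $B_A$ with $eB_A=\varphi(A)$ and $I(e)=\overline A$.

\begin{lemma}\label{le:BA}
\begin{enumerate}[(i)]
\item The algebra $\overline A$ has a unit if and only if $e$ has a cover in $B_A$, and this happens if and only if $\one\in\overline A$.
\item The restriction map $B_A\to\Hom_k(H_0,A)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A unit of $\overline A$ is a cover by Lemma~\ref{le:cover}. A cover $u$ is invariant, so $u(h)=\epsilon(h)u(1_H)$. Moreover $u(1_H)=1_A$ by \eqref{eq:eb}, since $ue=e$. Hence $\one=u\in\overline A$, and this in turn implies that $\overline A$ has a unit.

(ii) Suppose that $b$ vanishes on $H_0$. For $h\in H_0$, \eqref{eq:shift} and \eqref{eq:eb} give
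\[
be_h=h_{(2)}\rightharpoonup\varphi\big(b(S^{-1}(h_{(1)}))\big)=0,
\]
because $S^{-1}(H_0)=H_0$. By Lemma~\ref{le:ideal}, every $l\rightharpoonup b$ with $l\in H$ then annihilates $I(e)$ from the left. So $\varphi(b(l))=(l\rightharpoonup b)e=0$ for all $l$.
\end{proof}

Part (ii) is an analogue of \cite[Lemma 4.10]{BHV} for arbitrary $H$. The next lemma adapts the computation in \cite[Proposition 4.8]{BHV}. Notice that the annihilator $\mathfrak a\subseteq A_{par}$ of a partial module is stable under $h\bullet a=[h_{(1)}]a[S(h_{(2)})]$, so that $A_{par}/\mathfrak a$ is a partial module algebra.

\begin{lemma}\label{le:surjective}
Let $M$ be a partial module and let $\mathfrak a$ be its annihilator in $A_{par}$. If the standard globalization of $A_{par}/\mathfrak a$ has a unit, then $\Xi_M$ is bijective.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:BA}, there are finitely many $t^i\in H$ and $a_i\in A_{par}$ such that $\sum_i ht^i\bullet a_i\equiv\epsilon(h)1$ modulo $\mathfrak a$ for all $h$. Given $f\in\{A_{par},M\}$, put
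\[
y=\sum_i t^i_{(1)}\rightharpoonup\varphi\big(f(a_i\otimes S(t^i_{(2)}))\big)\in\overline M.
\]
The map $f$ is a morphism of partial modules, and it vanishes on $\mathfrak a\otimes H$ by \eqref{eq:Alinear}. Therefore
\[
y(h)=\sum_i f\big(h_{(1)}t^i_{(1)}\bullet a_i\otimes h_{(2)}t^i_{(2)}S(t^i_{(3)})\big)
=\sum_i f(h_{(1)}t^i\bullet a_i\otimes h_{(2)})=f(1\otimes h).
\]
Now \eqref{eq:Alinear} and \eqref{eq:Xi} give $f=\Xi_M(y)$.
\end{proof}

In the other direction, let $e$ be a central idempotent in an $H$-module algebra $B$. Then $eB$ is a partial module algebra for $h\bullet b=e(h\act b)$ \cite{AB}, and $\varepsilon_h$ acts on it as left multiplication by $e_h$. In view of \eqref{eq:Apar}, the map $a\mapsto a\cdot e$ is a morphism of partial module algebras
\begin{equation}\label{eq:alpha}
\alpha:A_{par}\to eB,\qquad \varepsilon_{l^1}\cdots\varepsilon_{l^n}\mapsto e\,e_{l^1}\cdots e_{l^n}.
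\end{equation}

\begin{theorem}\label{th:criterion}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\Xi$ is a natural isomorphism.
\item $\Xi_{A_{par}}$ is bijective.
\item $\overline{A_{par}}$ has a unit.
\item $H$ admits covers.
\item $\overline A$ has a unit for every partial module algebra $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). The map $a\otimes h\mapsto\epsilon(h)a$ belongs to $\{A_{par},A_{par}\}$. By \eqref{eq:Xi}, its preimage in $\overline{A_{par}}$ is $\one$.

(iii)$\Rightarrow$(iv). By Lemma~\ref{le:BA}, there are $t^i\in H$ and $a_i\in A_{par}$ with $\sum_iht^i\bullet a_i=\epsilon(h)1$ for all $h$. Given $e\in B$, put $u=\sum_it^i\act\alpha(a_i)\in I(e)$. Applying $\alpha$ yields $e(h\act u)=\epsilon(h)e$. Hence, by \eqref{eq:shift},
\[
ue_h=h_{(2)}\act\big((S^{-1}(h_{(1)})\act u)e\big)=e_h,
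\]
and $u$ is a cover by Lemma~\ref{le:cover}.

(iv)$\Rightarrow$(v) follows from Lemma~\ref{le:BA}, and (v)$\Rightarrow$(i) from Lemma~\ref{le:surjective}.
\end{proof}

Condition (iv) has the advantage of being easy to transfer between Hopf algebras. All Hopf algebras in the next statement are understood to have bijective antipode.

\begin{proposition}\label{prop:transfer}
\begin{enumerate}[(i)]
\item If $H$ admits covers, then so does every quotient Hopf algebra of $H$.
\item If a Hopf subalgebra $K\supseteq H_0$ admits covers, then so does $H$.
\item Let $N$ be a Hopf subalgebra with $N^+H=HN^+$, where $N^+=N\cap\ker\epsilon$. If $N$ and $H/HN^+$ admit covers, then so does $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (i) is clear, and (ii) follows from Lemma~\ref{le:cover}. For (iii), let $q$ be a cover of $e\in B$ with respect to $N$. Then $I(q)=I(e)$. The subalgebra $B^N$ of $N$-invariants is $H$-stable, and it is a module algebra over $H/HN^+$. A cover $u$ of $q$ in $B^N$ lies in $I(q)$ and satisfies $uq_h=q_h$ for all $h\in H$. By Lemma~\ref{le:cover} it is a cover of $q$, hence of $e$, in $B$.
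\end{proof}

\section{The finite case}

A nonzero $H$-module algebra $B$ is \emph{$H$-prime} if products of nonzero $H$-stable ideals are nonzero, and \emph{$H$-simple} if $0$ and $B$ are its only $H$-stable ideals. The largest $H$-stable ideal inside an ideal $P$ is
\[
(P:H)=\{b\in B\mid H\act b\subseteq P\}.
\]
We need three classical facts on algebras satisfying a polynomial identity (PI algebras), for which we refer to \cite[\S13.6 and \S13.10]{MR}.
\begin{enumerate}[(P1), leftmargin=1.5cm]
\item Inverting the nonzero central elements of a prime PI algebra gives a simple algebra which is finite-dimensional over its centre.
\item A nonzero ideal of a prime PI algebra contains a nonzero central element.
\item Simple modules over a finitely generated PI algebra are finite-dimensional.
\end{enumerate}

\subsection{\texorpdfstring{$H$}{H}-prime algebras}

We start by showing that a failure of the covering property is already visible in an $H$-prime quotient.

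\begin{lemma}\label{le:minimal}
Suppose that $H_0$ is finite-dimensional and that a central idempotent $e\in B$ has no cover. Then $B$ has an $H$-prime quotient $B'$ such that the image of $e$ has no cover in $B'$, but has one in $B'/J$ for every nonzero $H$-stable ideal $J$ of $B'$.
\end{lemma}
\begin{proof}
Let $I=I(e)$. By Lemmas~\ref{le:ideal} and~\ref{le:cover}, $e$ has a cover modulo an $H$-stable ideal $J$ if and only if there is $v\in1+I$ with $ve_{H_0}\subseteq J$, or equivalently $vI\subseteq J$. Since $e_{H_0}$ is finite-dimensional, Zorn's lemma provides a maximal $J$ for which this fails. We replace $B$ by $B/J$, which is nonzero. It remains to see that $B$ is now $H$-prime.

Suppose that $J_1J_2=0$ for nonzero $H$-stable ideals $J_1,J_2$. Choose $v_i\in1+I$ with $v_iI\subseteq J_i$. By Lemma~\ref{le:ideal},
\[
v_1v_2I=v_1v_2I^2\subseteq v_1J_2I=v_1IJ_2\subseteq J_1J_2=0.
\]
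As $v_1v_2\in1+I$, the idempotent $e$ has a cover, which is a contradiction.
\end{proof}

The next lemma is a special case of a result of Skryabin and Van Oystaeyen \cite[Lemma 4.2]{SVO}. We include a short proof.

\begin{lemma}\label{le:Hsimple}
Let $B$ be an $H$-prime module algebra which is a finite-dimensional algebra over a field $F\supseteq k$, with $H$ acting $F$-linearly. Then $B$ is $H$-simple.
\end{lemma}
\begin{proof}
Let $J$ be a minimal nonzero $H$-stable ideal. By $H$-primeness, $J^2=J$ and $J$ is contained in every nonzero $H$-stable ideal. We have to show that $J=B$. As $J$ is not nilpotent, there is a simple left $B$-module $V$ with $JV\ne0$. Its annihilator $P$ satisfies $(P:H)=0$. Since $\dim_FB$ is finite, there is a finite-dimensional subcoalgebra $C$ such that $C\act b\subseteq P$ implies $b=0$. Let $n=\dim_kC$.

For a finitely generated left $B$-module $M$, let $M^C=\Hom_k(C,M)$ with the action $(bf)(c)=(c_{(1)}\act b)f(c_{(2)})$. The functor $M\mapsto M^C$ is exact. Testing on the maps $c\mapsto\epsilon(c)m$ shows that $V^C$ is faithful. Moreover $B^C$ is free of rank $n$. Indeed, sending $f$ to the map $c\mapsto c_{(1)}\act f(c_{(2)})$ is an isomorphism from $\Hom_k(C,B)$, with the pointwise action, to $B^C$. Its inverse is given by the same formula with $S(c_{(1)})$ in place of $c_{(1)}$.

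Let $\nu(M)$ be the sum of the $F$-dimensions of the composition factors of $M$ that are annihilated by $J$. The function $d(M)=\nu(M^C)-n\nu(M)$ is additive on exact sequences. It is nonnegative on simple modules, because $JM=0$ implies $JM^C=0$. Since $d(B)=0$ and every simple module occurs in $B$, we get $\nu(V^C)=d(V)=0$. But $B$ embeds in a finite direct sum of copies of $V^C$. So $\nu(B)=0$, which forces $B/J=0$.
\end{proof}

This already suffices for finite-dimensional partial modules.

\begin{theorem}\label{th:fdmodules}
If $H_0$ is finite-dimensional, then $\Xi_M$ is bijective for every finite-dimensional partial module $M$.
\end{theorem}
\begin{proof}
Let $A$ be the image of $A_{par}$ in $\End_k(M)$. By Lemma~\ref{le:BA}(ii), $B_A$ is finite-dimensional. Its $H$-prime quotients are $H$-simple by Lemma~\ref{le:Hsimple}, and in an $H$-simple algebra every central idempotent has cover $0$ or $1$. So $\varphi(1_A)$ has a cover by Lemma~\ref{le:minimal}, and Lemmas~\ref{le:BA}(i) and~\ref{le:surjective} apply.
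\end{proof}

To treat all modules we have to pass from finite-dimensional algebras to PI algebras. The following statement is closely related to Eryashkin's results on $H$-prime PI algebras, which are presented in \cite{Skryabin}. We prove it in the form that we need.

\begin{proposition}\label{prop:central}
Let $H$ be finite-dimensional and let $B$ be an $H$-prime PI module algebra. Then every nonzero $H$-stable ideal $J$ of $B$ contains a central $H$-invariant element that is not a zero divisor.
\end{proposition}
\begin{proof}
Since $H$ is finite-dimensional, Zorn's lemma gives an ideal $P$ that is maximal subject to $(P:H)=0$. It is prime. Indeed, if ideals $P_1,P_2\supsetneq P$ satisfied $P_1P_2\subseteq P$, then the nonzero $H$-stable ideals $(P_1:H)$ and $(P_2:H)$ would have product zero. Let $Q$ be the simple algebra obtained from $B/P$ as in (P1), and let $F$ be its centre. The map
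\[
B\to\Hom_k(H,Q),\qquad b\mapsto(h\mapsto h\act b+P),
\]
is an embedding of $H$-module algebras. Let $\widetilde B=FB$ be the $F$-span of its image. This is a finite-dimensional $F$-algebra on which $H$ acts $F$-linearly. Evaluation at $1_H$ is a surjective algebra map $\widetilde B\to Q$. It sends every nonzero $H$-stable ideal to a nonzero ideal, hence onto $Q$. So $\widetilde B$ is $H$-prime, and it is $H$-simple by Lemma~\ref{le:Hsimple}.

Let $\Ee\subseteq\End_F(\widetilde B)$ be the $k$-algebra generated by the action of $H$ and by the left and right multiplications with elements of $B$. The finite-dimensional $F$-algebra $F\Ee$ acts faithfully and irreducibly on $\widetilde B$, so it is simple. It follows that $\Ee$ is a prime PI algebra. It preserves $B$ and $J$, so
\[
\{\zeta\in\Ee\mid\zeta(B)\subseteq J\}
\]
is an ideal of $\Ee$. This ideal contains the left multiplications with elements of $J$. By (P2) it contains a nonzero central element $\zeta$ of $\Ee$.

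Put $z=\zeta(1)\in J$. As $\zeta$ commutes with the generators of $\Ee$, we have $\zeta(b)=zb=bz$ for all $b\in B$, and $z$ is invariant. Also $z\neq0$, because $B$ spans $\widetilde B$. Finally, the annihilator of $z$ in $B$ is an $H$-stable ideal whose product with $zB$ is zero, so it vanishes.
\end{proof}

\subsection{A polynomial identity}

We now use \eqref{eq:commute} to reorder products at a cost that is only exponential in their length.

\begin{proposition}\label{prop:PI}
Let $\dim H=d<\infty$ and let $B$ be an $H$-module algebra that is generated by $e_H$ for a central idempotent $e$. If $n!>d^{2n}$, then $B$ satisfies a nonzero multilinear identity of degree $n$.
\end{proposition}
\begin{proof}
The space $H$ is a left-left Yetter--Drinfeld module for left multiplication and the coaction $h\mapsto h_{(1)}S(h_{(3)})\otimes h_{(2)}$. Hence so is its tensor algebra $T$, whose coaction we write as $x\mapsto x^{(-1)}\otimes x^{(0)}$. The algebra map $\mu:T\to B$ extending $h\mapsto e_h$ is surjective and $H$-linear. By \eqref{eq:commute} and induction on the degree,
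\begin{equation}\label{eq:braided}
\mu(x)b=(x^{(-1)}\act b)\,\mu(x^{(0)})\qquad\text{for all }x\in T,\ b\in B.
\end{equation}
For $h\in H$ and $\xi\in H^*$, consider the operators $L_h(x)=h\act x$ and $R_\xi(x)=\xi(x^{(-1)})x^{(0)}$ on $T$. Let $E$ be the span of the products $L_hR_\xi$, so that $\dim E\le d^2$. The Yetter--Drinfeld condition reads
\[
R_\xi L_h(x)=\xi\big(h_{(1)}x^{(-1)}S(h_{(3)})\big)\,h_{(2)}\act x^{(0)},
\]
which shows that $E$ is a subalgebra of $\End_k(T)$. With dual bases $(h_j)$ of $H$ and $(\xi_j)$ of $H^*$, equation \eqref{eq:braided} becomes
\begin{equation}\label{eq:swap}
\mu(x)\mu(y)=\sum_j\mu(L_{h_j}y)\,\mu(R_{\xi_j}x).
\end{equation}

Let $W$ be the span of the multilinear maps $T^n\to B$ of the form
\[
(x_1,\dots,x_n)\mapsto\mu(E_1x_1)\cdots\mu(E_nx_n),\qquad E_1,\dots,E_n\in E.
\]
Then $\dim W\le d^{2n}$. By \eqref{eq:swap} and induction on the number of inversions of $\sigma\in S_n$, the space $W$ contains every map
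\[
(x_1,\dots,x_n)\mapsto\mu(E_1x_{\sigma(1)})\cdots\mu(E_nx_{\sigma(n)}).
\]
In particular, the $n!$ maps $\mu(x_{\sigma(1)})\cdots\mu(x_{\sigma(n)})$ lie in $W$ and are linearly dependent. Since $\mu$ is surjective, a linear relation between them is a polynomial identity of $B$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $H$ be a Hopf algebra over an arbitrary field whose coradical generates a finite-dimensional subalgebra. Then $\Xi$ is a natural isomorphism
\[
D\cong\{A_{par},-\},
\]
and the standard globalization of every partial module algebra has a unit. In particular, this holds for all finite-dimensional Hopf algebras and for all pointed Hopf algebras with finitely many grouplikes.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:criterion} we have to show that $H$ admits covers. The subalgebra generated by $H_0$ is a Hopf subalgebra with bijective antipode. By Proposition~\ref{prop:transfer}(ii), we may therefore assume that $H$ is finite-dimensional.

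Suppose that a central idempotent $e\in B$ has no cover. By Lemma~\ref{le:cover}, it has no cover in the $H$-stable subalgebra generated by $e_H$ either. So we may assume that $B$ is generated by $e_H$, and then $B$ is PI by Proposition~\ref{prop:PI}. We replace $B$ by the $H$-prime quotient given by Lemma~\ref{le:minimal}.

The ideal $I=I(e)$ is nonzero, as otherwise $0$ would be a cover. By Proposition~\ref{prop:central}, it contains a central invariant element $z$ that is not a zero divisor. Then $z^2B$ is a nonzero $H$-stable ideal, so $e$ has a cover modulo $z^2B$. This means that $vI\subseteq z^2B$ for some $v\in1+I$. In particular $vz\in z^2B$, and cancelling $z$ gives $v\in zB\subseteq I$. Hence $1\in I$, so that $1$ is a cover of $e$. This is a contradiction.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:transfer}(iii), the conclusion also holds for iterated extensions of Hopf algebras as in Theorem~\ref{th:main}, for example for an extension of a finite-dimensional Hopf algebra by a connected one. We do not know whether it holds for every Hopf algebra with finite-dimensional coradical. Proposition~\ref{prop:PI} makes essential use of the finite dimension of $H$.
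\end{remark}

\section{The structure of \texorpdfstring{$H_{par}$}{Hpar}}

\subsection{Morita equivalence}

In \cite[Section 5]{BHV}, the Hom-object $\{A_{par},A_{par}\}$ is made into an $H$-module algebra, and $H_{glob}$ is defined as $\{A_{par},A_{par}\}\#H$. The product is the convolution \cite[Lemma 5.1]{BHV}, so $\Xi_{A_{par}}$ is multiplicative.

\begin{corollary}\label{cor:Morita}
Let $H$ be as in Theorem~\ref{th:main}. Then the dilation functor $D$ is exact, and $H_{par}$ is Morita equivalent to $H_{glob}\cong\overline{A_{par}}\#H$. If $H$ is finite-dimensional, then moreover
\begin{enumerate}[(i)]
\item $\{A_{par},-\}$ is an equivalence from $\HPMod$ to the category of left $H_{glob}$-modules;
\item $H_{par}$ is a finitely generated PI algebra, and every simple partial module is finite-dimensional.
\end{enumerate}
\end{corollary}
\begin{proof}
The functor $\{A_{par},-\}$ is left exact, and $D$ preserves surjections by construction. So both are exact by Theorem~\ref{th:main}. Under the hypothesis that $\Xi_{A_{par}}$ is bijective, the Morita equivalence is \cite[Theorem 5.10]{BHV} and (i) is \cite[Proposition 5.11]{BHV}.

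For (ii), let $B=\overline{A_{par}}$ and $e=\varphi(1)$. Since $\varphi(\varepsilon_h)=ee_h$, the algebra $B$ is generated by $e_H$, so it is PI by Proposition~\ref{prop:PI}. The smash product $B\#H$ is free of finite rank as a right $B$-module. It thus embeds in a matrix algebra over $B$, and is PI \cite[\S13.4]{MR}. The same then holds for its corner $e(B\#H)e\cong A_{par}\underline{\#}H\cong H_{par}$. As $H_{par}$ is generated by $[H]$, we can apply (P3).
\end{proof}

\subsection{The semisimple case}

Let $H$ be semisimple and $\operatorname{char}k=0$. We use the equivariant Wedderburn--Malcev theorem: every finite-dimensional $H$-module algebra is the direct sum of its Jacobson radical and an $H$-stable semisimple subalgebra. This combines the $H$-stability of the radical \cite{Linchenko} with \cite[Corollary 2.7]{StVO}; see also \cite[Section 2]{Gordienko}.

\begin{theorem}\label{th:semisimple}
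If $H$ is a finite-dimensional semisimple Hopf algebra over a field of characteristic zero, then $H_{par}$ is finite-dimensional and semisimple.
\end{theorem}
\begin{proof}
As in the previous proof, $B=\overline{A_{par}}$ is a unital PI algebra generated by the finite-dimensional space $e_H$, where $e=\varphi(1)$.

We first claim that every finite-dimensional quotient $B'$ of $B$ by an $H$-stable ideal is semisimple. Write $B'=B''\oplus\operatorname{rad}B'$ with $B''$ an $H$-stable semisimple subalgebra, and decompose the image of $e$ as $s+r$ accordingly. Then $s$ is an idempotent that commutes with $e$, so $r=e-s$ satisfies $r^3=r$. Since $r$ is nilpotent, it is zero. Thus $e\in B''$, and likewise $1\in B''$. Hence $B''$ contains the generators $e_H$, and $B''=B'$.

Next, suppose that $B$ is infinite-dimensional. In a finitely generated algebra, an ideal of finite codimension is finitely generated as a left ideal. Consequently, Zorn's lemma gives an $H$-stable ideal that is maximal among those of infinite codimension. Let $B_1$ be the corresponding quotient. For the same reason, a product of two ideals of finite codimension has finite codimension, so $B_1$ is $H$-prime. By (P3), $B_1$ has a proper ideal $P$ of finite codimension. Then $(P:H)$ has finite codimension too, so it is nonzero. By Proposition~\ref{prop:central}, it contains a central invariant element $z$ that is not a zero divisor. The algebra $B_1/z^2B_1$ is finite-dimensional, hence semisimple by the claim. The image of $z$ in it is central and nilpotent, so $z\in z^2B_1$. Then $z$ is invertible, contradicting $z\in P$.

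Therefore $B$ is finite-dimensional, and semisimple by the claim. It follows that $A_{par}\cong eB$ and $H_{par}\cong A_{par}\underline{\#}H$ are finite-dimensional. By Maschke's theorem for smash products \cite[Theorem 7.4.2]{Montgomery}, $B\#H$ is semisimple, and so is $H_{par}$ by Corollary~\ref{cor:Morita}.
\end{proof}

The assumption on the characteristic cannot be omitted.

\begin{proposition}\label{prop:charp}
For every field $k$ of characteristic $p>0$ there is a finite group $G$ such that, for the semisimple Hopf algebra $H=(kG)^*$, the algebra $H_{par}$ is not semisimple. For $p=2$ one can take $G=A_5$.
\end{proposition}
\begin{proof}
Choose a prime $q\geq5$ with $q\equiv1\pmod p$, taking $q=5$ if $p=2$. The group $\widetilde G=SL_p(q)$ is perfect, its centre $Z=\langle z\rangle$ has order $p$, and $G=\widetilde G/Z$ is simple. The group $G$ has a $p$-block of defect zero. For $p$ odd this holds for all simple groups of Lie type \cite{Michler}, and $A_5$ has an irreducible character of degree $4$. So $G$ has at least two blocks. The same is true for $\widetilde G$, since dividing by a central $p$-subgroup induces a bijection on blocks \cite[Theorem 9.10]{Navarro}. The principal block idempotent of $\widetilde G$ is defined over $\mathbb F_p$, and it gives a central idempotent $e\neq0,1$ in $B=k\widetilde G$.

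The algebra $B$ is graded by $G$, that is, it is an $H$-module algebra. By Osima's theorem \cite[Corollary 3.8]{Navarro}, the support of $e$ consists of $p$-regular elements. A coset of $Z$ contains at most one such element. So the homogeneous components of $e$ are scalar multiples of group elements, and $e_H$ is spanned by the support of $e$. This support generates a normal subgroup that is not contained in $Z$, hence all of $\widetilde G$. Thus $e_H$ generates $B$, and the map $\alpha$ from \eqref{eq:alpha} is surjective. Therefore $eB\underline{\#}H$ is a quotient of $H_{par}$.

The element $n=(z-1)e$ is nonzero, because the support of $ze$ contains no $p$-regular element. It satisfies $n^p=0$. Since $z$ is central and $H$-invariant, $n\#1$ is central in $eB\underline{\#}H$. So this quotient of $H_{par}$ is not semisimple.
\end{proof}

\section{Infinite-dimensional coradicals}

\subsection{The cosemisimple case}

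We first show that some finiteness assumption is needed in Theorem~\ref{th:main}.

\begin{proposition}\label{prop:cosemisimple}
If $H$ has an infinite-dimensional cosemisimple quotient Hopf algebra, then $\Xi$ is not an isomorphism.
\end{proposition}
\begin{proof}
By Theorem~\ref{th:criterion} and Proposition~\ref{prop:transfer}(i), it suffices to show that a cosemisimple $H$ that admits covers is finite-dimensional. Let $\lambda\in H^*$ be the two-sided integral with $\lambda(1)=1$. Then $h\bullet1=\lambda(h)$ makes $k$ a partial module algebra (compare \cite[\S2.2]{FHN}). Its standard globalization contains $\one$, so there is $t\in H$ with $\lambda(ht)=\epsilon(h)$ for all $h$. Consequently
\[
h=\lambda(h_{(1)}t)h_{(2)}=\lambda(h_{(1)}t_{(1)})h_{(2)}t_{(2)}S(t_{(3)})=\lambda(ht_{(1)})S(t_{(2)}),
\]
and the right-hand side lies in a finite-dimensional space that does not depend on $h$.
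\end{proof}

Together with Theorem~\ref{th:main}, this gives a complete answer for a large class of Hopf algebras, including the cosemisimple ones and the pointed cocommutative ones.

\begin{corollary}\label{cor:retract}
Suppose that $H_0$ is a Hopf subalgebra and that there is a Hopf algebra projection $H\to H_0$. Then $\Xi$ is an isomorphism if and only if $H_0$ is finite-dimensional.
\end{corollary}

\subsection{The pointed case}

Without a projection, the criterion of Corollary~\ref{cor:retract} fails even for pointed Hopf algebras. Assume that $\operatorname{char}k\ne2$. Let $U$ be the algebra generated by $g^{\pm1},x,y,w$ with the commutator relations
\begin{equation}\label{eq:U}
\begin{gathered}
[g,x]=[g,y]=0,\qquad[x,y]=1-g^2,\\
[w,g]=g-g^{-1},\qquad[w,x]=x,\qquad[w,y]=y.
\end{gathered}
\end{equation}
The assignment $g\mapsto g-g^{-1}$, $x\mapsto x$, $y\mapsto y$ defines a derivation $\delta$ of the Ore extension $k[g^{\pm1},y][x;(1-g^2)\partial_y]$, because it multiplies both $[x,y]$ and $1-g^2$ by $2$. So $U$ is an iterated Ore extension, with basis $g^iy^jx^lw^m$ for $i\in\mathbb Z$ and $j,l,m\geq0$. Let $g$ be grouplike and put
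\[
\Delta(x)=x\otimes1+g\otimes x,\qquad\Delta(y)=y\otimes1+g\otimes y,\qquad\Delta(w)=w\otimes1+g^{-2}\otimes w.
\]
These formulas respect \eqref{eq:U}, since
\begin{align*}
[\Delta x,\Delta y]&=(1-g^2)\otimes1+g^2\otimes(1-g^2)=\Delta(1-g^2),\\
[\Delta w,\Delta g]&=(g-g^{-1})\otimes g+g^{-1}\otimes(g-g^{-1})=\Delta(g-g^{-1}),\\
[\Delta w,\Delta x]&=x\otimes1+(g-g^{-1})\otimes x+g^{-1}\otimes x=\Delta x,
\end{align*}
and similarly for the remaining relations. Thus $U$ is a bialgebra generated by a group of grouplikes and by skew-primitive elements. It is therefore a pointed Hopf algebra with bijective antipode and coradical $k\langle g\rangle\cong k\mathbb Z$ (see \cite[Chapter 5]{Montgomery}).

\begin{theorem}\label{th:pointed}
In every $U$-module algebra, $g^2$ fixes all central idempotents. Consequently, $\Xi$ is an isomorphism for $U$.
\end{theorem}
\begin{proof}
Let $B$ be a $U$-module algebra and $R=B\#U$. Assign the degrees $1,1,-2$ to $x,y,w$. If $v$ is one of these generators, of degree $i$, and $q$ is a central idempotent of $B$, then in $R$ we have
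\begin{equation}\label{eq:vq}
vq=\big(v\act q+(g^i\act q)v\big)q\in qR+(g^i\act q)R.
\end{equation}

Let $f$ be a central idempotent of $B$, write $f_i=g^i\act f$, and suppose that $ff_1=ff_2=0$. We claim that $f=0$. First, $ff_i=0$ for all $i\in\{\pm1,\pm2\}$. Let $v\ne v'$ be two of the generators $x,y,w$, of degrees $i$ and $j$. Both $j$ and $i+j$ belong to $\{\pm1,\pm2\}$. So \eqref{eq:vq} gives $v'f=(f+f_j)v'f$ and $fvf_j=0$, whence
\[
fvv'f=(fvf)(fv'f).
\]
Moreover $fg^2f=ff_2g^2=0$. By \eqref{eq:U}, the elements $X=fxf$, $Y=fyf$ and $W=fwf$ then satisfy $[X,Y]=f$, $[W,X]=X$ and $[W,Y]=Y$. The Jacobi identity yields
\[
0=[W,f]=[[W,X],Y]+[X,[W,Y]]=2f,
\]
which proves the claim.

Now let $e$ be any central idempotent. The idempotent $q=e(1-g^2\act e)$ is orthogonal to $g^2\act q$, so the claim applies to $f=q(1-g\act q)$. Hence $q=q(g\act q)$, and by iteration $q=q(g\act q)(g^2\act q)=0$. This means that $e=e(g^2\act e)$. The same argument for $1-e$ gives $g^2\act e=e(g^2\act e)$, so $g^2\act e=e$.

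Finally, $e+g\act e-e(g\act e)$ is a cover of $e$ by Lemma~\ref{le:cover}, and Theorem~\ref{th:criterion} applies.
\end{proof}

It is shown in \cite{FHN} that all partial modules over a connected Hopf algebra are global, and it is asked in \cite[\S2.2]{FHN} whether the converse holds. It does not.

\begin{corollary}\label{cor:nopartial}
If $\operatorname{char}k\neq2$, there is a pointed Hopf algebra with infinitely many grouplikes all of whose partial modules are global.
\end{corollary}
\begin{proof}
Identify $g$ with an element of infinite order in the countable simple group $G=PSL_2(\mathbb Q)$. Let $H$ be the coproduct of the algebras $U$ and $kG$ amalgamated over $k\langle g\rangle$. As before, $H$ is a pointed Hopf algebra with bijective antipode, and its coradical is the image of $kG$. Both $U$ and $kG$ are free left $k\langle g\rangle$-modules of countably infinite rank. So the regular representation of $kG$ extends to $H$, and $kG$ embeds in $H$.

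In an $H$-module algebra $B$, the elements of $G$ that fix all central idempotents form a normal subgroup. It contains $g^2$ by Theorem~\ref{th:pointed}, so it equals $G$. By Lemma~\ref{le:cover}, every central idempotent of $B$ is its own cover, and is therefore $H$-invariant. For $\varphi(1)\in B_{A_{par}}$ this says that $\varepsilon_h=\epsilon(h)1$ for all $h$. Hence
\[
[h][l]=[h_{(1)}l_{(1)}][S(h_{(2)}l_{(2)})][h_{(3)}][l_{(3)}]
=[h_{(1)}l_{(1)}][S(l_{(2)})][l_{(3)}]\epsilon(h_{(2)})=[hl],
\]
where we used that $[S(-)]$ is now a right convolution inverse of $[-]$, so that the defining relations of $H_{par}$ allow any two adjacent brackets to be merged; explicitly,
\[
[h][l]=\varepsilon_{h_{(1)}}[h_{(2)}][l]=[h_{(1)}][S(h_{(2)})h_{(3)}][l]
\]
and $[h][l]=[h][l_{(1)}][S(l_{(2)})][l_{(3)}]=[hl_{(1)}][S(l_{(2)})][l_{(3)}]$. This is the criterion of \cite[Lemma 2.1]{FHN}: a partial representation with $\varepsilon_h=\epsilon(h)1$ for all $h$ is global.
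\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~M.~S. Alves and E. Batista, \emph{Enveloping actions for partial Hopf actions}, Comm. Algebra \textbf{38} (2010), 2872--2902.

\bibitem{ABVparreps} M.~M.~S. Alves, E. Batista and J. Vercruysse, \emph{Partial representations of Hopf algebras}, J. Algebra \textbf{426} (2015), 137--187.

\bibitem{ABVdilations} M.~M.~S. Alves, E. Batista and J. Vercruysse, \emph{Dilations of partial representations of Hopf algebras}, J. London Math. Soc. (2) \textbf{100} (2019), 273--300.

\bibitem{BHV} E. Batista, W. Hautekiet and J. Vercruysse, \emph{Globalization and the biactegory of partial modules}, arXiv:2506.18451.

\bibitem{CJ} S. Caenepeel and K. Janssen, \emph{Partial (co)actions of Hopf algebras and partial Hopf--Galois theory}, Comm. Algebra \textbf{36} (2008), 2923--2946.

\bibitem{CP} F. Calder\'on and H. Pinedo, \emph{Globalization of partial Hopf actions in braided monoidal categories}, arXiv:2612.06807.

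\bibitem{DE} M. Dokuchaev and R. Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1931--1952.

\bibitem{DEP} M. Dokuchaev, R. Exel and P. Piccione, \emph{Partial representations and partial group algebras}, J. Algebra \textbf{226} (2000), 505--532.

\bibitem{FHN} T.~L. Ferrazza, W. Hautekiet and A. Alves Neto, \emph{Partial representations of connected and smash product Hopf algebras}, arXiv:2404.17303.

\bibitem{Gordienko} A.~S. Gordienko, \emph{Amitsur's conjecture for associative algebras with a generalized Hopf action}, arXiv:1203.5384.

\bibitem{Linchenko} V. Linchenko, \emph{Nilpotent subsets of Hopf module algebras}, in: Groups, Rings, Lie and Hopf Algebras, Kluwer, 2003, 121--127.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

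\bibitem{Michler} G.~O. Michler, \emph{A finite simple group of Lie type has $p$-blocks with different defects, $p\neq2$}, J. Algebra \textbf{104} (1986), 220--230.

\bibitem{Montgomery} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem{Navarro} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. \textbf{250}, Cambridge Univ. Press, 1998.

\bibitem{Regev} A. Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem{Skryabin} S. Skryabin, \emph{Subrings of invariants for actions of finite dimensional Hopf algebras}, arXiv:1903.06358.

\bibitem{SVO} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\bibitem{StVO} D. \c{S}tefan and F. Van Oystaeyen, \emph{The Wedderburn--Malcev theorem for comodule algebras}, Comm. Algebra \textbf{27} (1999), 3569--3581.

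\end{thebibliography}

\end{document}
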